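\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{intro1}{Theorem \ref{main}}
\newtheorem*{intro2}{Theorem \ref{lower}}
\newtheorem*{intro3}{Theorem \ref{random}}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Ample simplicial complexes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $r$-ample simplicial complex has more than $M(r)$ vertices, where $M(r)=2^{\Theta(2^r/\sqrt r)}$ is the number of subcomplexes of a simplex with $r$ vertices. The existence bound of Even-Zohar, Farber and Mead exceeds $2^{2^r}$. For large $r$ we construct explicit $r$-ample complexes with at most $2r^32^rM(r)$ vertices, and so determine the minimum number of vertices up to a polylogarithmic factor. The bound $M(r)$ is not sharp up to a constant: for odd $r$ at least $cr^{1/5}M(r)$ vertices are needed. We also find, to first order in the exponent, the size at which a multiparameter random complex can first be $r$-ample. It is larger than every fixed power of the minimum.
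\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a simplicial complex and let $r$ be a positive integer. Write $K(U)$ for the subcomplex induced by a set $U$ of vertices. We call \textit{request} a pair $(U,L)$ in which $|U|\le r$ and $L$ is a subcomplex of $K(U)$. A \textit{witness} of the request is a vertex $v\notin U$ such that $\lk_K(v)\cap K(U)=L$. The complex is \textit{$r$-ample} if every request has a witness. Even-Zohar, Farber and Mead \cite{EZFM} introduced these complexes as finite versions of the Rado complex \cite{FMS}, and proposed them as models of networks which tolerate damage.

Two basic problems were left open in \cite{EZFM}: how connected an $r$-ample complex has to be, and how small it can be. The first one was solved by Barmak. He proved in \cite{Bar} that the connectivity tends to infinity with $r$, and later that an $r$-ample complex is $(\lfloor r/2\rfloor-1)$-connected (see \cite[Section 6]{Far}, and \cite{BF} for a refinement). This article is about the second problem.

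Let $n(r)$ be the minimum number of vertices of an $r$-ample complex. Let $M(r)$ be the number of subcomplexes of a simplex with $r$ vertices, so that $M(r)+1$ is the Dedekind number. Put $b_r=\binom{r}{\lfloor r/2\rfloor}\sim 2^r\sqrt{2/(\pi r)}$. Then $M(r)\ge 2^{b_r}$, and Kleitman \cite{Kle} proved that
\begin{equation}\label{kleitman}
\log_2 M(r)=(1+o(1))\,b_r.
\end{equation}
An $r$-ample complex contains a simplex with $r$ vertices, and different subcomplexes of it have different witnesses. This observation and a random construction give the bounds of \cite{EZFM},
$$M(r)+r\le n(r)\le r2^r2^{2^r}\qquad (r\ge 5),$$
which are the best we know of in the literature. They leave $\log n(r)$ undetermined by a factor of order $\sqrt r$. The explicit examples in \cite{EZFM}, the iterated Paley complexes, come with a weaker upper bound.

Our main result is that the lower bound is nearly the truth. Let
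$$N_r=2r^32^rM(r).$$
By (\ref{kleitman}), $N_r=M(r)(\log M(r))^{1+o(1)}$. An $r$-dimensional complex is \textit{balanced} if its $1$-skeleton is $(r+1)$-colourable.

\begin{intro1}
Let $r$ be sufficiently large. There is an explicit balanced $r$-dimensional $r$-ample complex with at most $N_r$ vertices. Moreover, for every $n\ge N_r$ there is a balanced $r$-dimensional complex with $n$ vertices in which each request has at least $\lfloor n/N_r\rfloor$ witnesses.
\end{intro1}

In particular $\log_2 n(r)\sim b_r$. The second assertion gives ample complexes whose resistance to damage is optimal up to a factor $2^{O(r)}$ (Corollary \ref{resilient}).

The construction lets each vertex choose its own link, and uses an oriented graph to settle conflicts between these choices. Deciding adjacency by means of a tournament is an idea of Blass and Rossman \cite{BR}. Dreier and Tucker-Foltz \cite{DTF} combined it with perfect hashing to treat relational structures. For complexes we use hashing only in a negligible set of vertices. This is possible because a single missing edge reduces the number of subcomplexes to at most $M(r)^{3/4+o(1)}$.

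One could expect now that $n(r)=O(M(r))$. This is false.

\begin{intro2}
If $r$ is odd and sufficiently large, then $n(r)\ge \frac{1}{31}\,r^{1/5}M(r)$.
\end{intro2}

The reason is that for odd $r$ the typical subcomplexes of a simplex are of two different kinds. We show that a complex cannot offer a large proportion of witnesses of both kinds everywhere. We do not determine the exact order of $n(r)/M(r)$, and for even $r$ we do not know whether this ratio is bounded.

Finally we compare $n(r)$ with what the probabilistic method gives. Let $X(n;\mathbf p)$ be the multiparameter random complex of Costa and Farber \cite{CF}, with one probability $p_i$ for each dimension $i$.

\begin{intro3}
Fix $0<\delta<1/2$. Let $r\to\infty$, and let $n$ and $\mathbf p$ depend on $r$.
\begin{enumerate}
\item[(i)] If $\ln n\ge(\frac12+\delta)\,b_r\ln r$, then for a suitable $\mathbf p$ the probability that $X(n;\mathbf p)$ is $r$-ample tends to $1$.
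\item[(ii)] If $\ln n\le(\frac12-\delta)\,b_r\ln r$, then for every $\mathbf p$ this probability tends to $0$.
\end{enumerate}
\end{intro3}

Thus even the best choice of parameters requires $n(r)^{(1/2+o(1))\log_2 r}$ vertices.

\section{Oriented graphs and prescribed links}

Every complex and subcomplex in this paper contains the empty simplex. A \textit{complex on} a set $S$ is a family of subsets of $S$ which contains $\emptyset$ and is closed under taking subsets. It need not contain all the singletons. There are $M(r)$ complexes on $[r]=\{1,\ldots,r\}$. Asymptotic notation refers to $r\to\infty$. We will use twice the Chernoff bound: a binomial variable with mean $\lambda$ is at most $\lambda/2$ with probability at most $e^{-\lambda/8}$.

An \textit{oriented graph} is a directed graph with no loops and no pairs of opposite arcs. We write $N^+(v)$ for the set of out-neighbours of $v$, and we say that $v$ \textit{dominates} $U$ if $U\subseteq N^+(v)$.

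\begin{defi}\label{associated}
Let $G$ be an oriented graph, and suppose that a complex $L_v$ on $N^+(v)$ is given for each vertex $v$. The \textit{associated complex} has as simplices the sets $\tau$ of pairwise adjacent vertices such that $\tau\cap N^+(v)\in L_v$ for every $v\in\tau$.
\end{defi}

This is a simplicial complex with the same vertex set as $G$.

\begin{lema}\label{link}
Let $K$ be the associated complex. If $v$ dominates $U$, then $v\notin U$ and $\lk_K(v)\cap K(U)=L_v\cap K(U)$.
\end{lema}
\begin{proof}
There are no loops, so $v\notin U$. Let $\sigma\in K(U)$. The vertices of $\sigma\cup\{v\}$ are pairwise adjacent. If $u\in\sigma$, then $v\notin N^+(u)$, and therefore $(\sigma\cup\{v\})\cap N^+(u)=\sigma\cap N^+(u)\in L_u$. The only remaining condition for $\sigma\cup\{v\}$ to be a simplex is the one at $v$, which says that $\sigma\in L_v$.
\end{proof}

We define now an oriented graph $T$, whose vertices will be called \textit{types}. Graham and Spencer \cite{GS} proved that if $q\equiv 3 \pmod 4$ is a prime greater than $r^24^{r-1}$, then every set of at most $r$ vertices of the Paley tournament of order $q$ is dominated by some vertex. For large $r$ we can take $q\le r^24^r$. Let $P$ be this tournament and let $Z=[r^2+1]$. The types form two sets:
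\begin{itemize}
\item $T_1$ consists of the triples $(c,y,z)$ with $c\in[r+1]$, $y:[r+1]\smallsetminus\{c\}\to\{0,1\}$ and $z\in Z$;
\item $T_2$ consists of the triples $(c,x,S)$ with $c\in[r+1]$, $x\in P$, $S\subseteq Z$ and $|S|\le r$.
\end{itemize}
The first coordinate is the \textit{colour} of the type. Types of the same colour are not adjacent. Between types of different colours the arcs are the following.
\begin{enumerate}
\item[(a)] Let $(c,y,z),(c',y',z')\in T_1$ with $c<c'$. There is an arc from the first to the second if $y(c')=y'(c)$, and from the second to the first otherwise.
\item[(b)] Let $(c,x,S)\in T_2$ and $(c',y,z)\in T_1$. There is an arc from the first to the second if $z\in S$, and from the second to the first otherwise.
\item[(c)] There is an arc from $(c,x,S)\in T_2$ to $(c',x',S')\in T_2$ if $x\to x'$ in $P$.
\end{enumerate}
Note that
\begin{equation}\label{sizes}
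|T_1|=(r+1)(r^2+1)2^r,\qquad |T_2|=2^{O(r\log r)}.
\end{equation}

\begin{lema}\label{types}
Every set $X$ of at most $r$ types is dominated by a type in $T_2$. If the members of $X$ have different colours, then $X$ is also dominated by a type in $T_1$.
\end{lema}
\begin{proof}
Let $c$ be a colour which does not appear in $X$. Choose $x\in P$ dominating the second coordinates of the members of $X\cap T_2$, and let $S$ be the set of third coordinates of the members of $X\cap T_1$. By (b) and (c), $(c,x,S)$ dominates $X$.

Suppose that the colours in $X$ are different. The third coordinates of the members of $X\cap T_2$ cover at most $r^2$ points of $Z$. Let $z$ be a point which is not covered. By (b), $(c,y,z)$ dominates $X\cap T_2$ for any $y$. By (a), the direction of the arc between $(c,y,z)$ and a member of $X\cap T_1$ of colour $c'$ can be prescribed by choosing $y(c')$. These choices concern different values of $y$, so we can make all of them at once.
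\end{proof}

\section{Small ample complexes}

\begin{teo}\label{main}
Let $r$ be sufficiently large. There is an explicit balanced $r$-dimensional $r$-ample complex with at most $N_r$ vertices. Moreover, for every $n\ge N_r$ there is a balanced $r$-dimensional complex with $n$ vertices in which each request has at least $\lfloor n/N_r\rfloor$ witnesses.
\end{teo}
\begin{proof}
Let $n\ge N_r$ and $m=\lfloor n/N_r\rfloor$. We prove the second assertion by a construction which is explicit when $m=1$.

\medskip

\textbf{The vertices.}

\medskip

Let $\mathcal B$ be the set of complexes on $[r]$ which omit at least one $2$-element set. A complex $B$ which omits $\{i,j\}$ is determined by the three families
$$\{\sigma\subseteq[r]\smallsetminus\{i,j\} \ | \ \sigma\cup\rho\in B\},\qquad \rho=\emptyset,\{i\},\{j\}.$$
Each of them is either the empty family or a complex on a set of $r-2$ points. Since $b_{r-2}\sim b_r/4$, (\ref{kleitman}) gives
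\begin{equation}\label{few}
|\mathcal B|\le\binom r2\big(M(r-2)+1\big)^3=2^{(3/4+o(1))b_r}.
\end{equation}

Let $J=4^{r^2}m$. The vertex set $V$ has two parts. In the first one we put, for each $t\in T_1$ and each complex $A$ on the set of $r$ colours different from the colour of $t$, $m$ vertices with \textit{label} $(t,A)$. In the second one we put a vertex with label $(t,B,j)$ for each $(t,B,j)\in T_2\times\mathcal B\times[J]$. By (\ref{sizes}) and (\ref{few}) the number of vertices so far is
$$m\big(|T_1|\,M(r)+4^{r^2}|T_2|\,|\mathcal B|\big)=(1+o(1))\,mr^32^rM(r)\le mN_r\le n.$$
We add vertices to the first part, repeating any of its labels, until $|V|=n$. The \textit{type} of a vertex is the first entry of its label, and its colour is the colour of its type. Let $c:V\to[r+1]$ be the colouring.

\medskip

\textbf{Separating maps.}

\medskip

We need maps $h_1,\ldots,h_J:V\to[r]$ such that on each set of at most $r$ vertices at least $m$ of them are injective. Observe that $n\le 2mN_r\le m2^{2^r}$.

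Suppose first that $m=1$. Identify the vertices with different binary strings of length $2^r$. Given a sequence $I$ of $r$ positions and a sequence $w_1,\ldots,w_r\in\{0,1\}^r$, consider the map which sends a string to the least $i$ such that its restriction to $I$ is $w_i$, and to $1$ if there is no such $i$. There are $2^{r^2}\cdot2^{r^2}=J$ choices of $I$ and the $w_i$, and these are our maps. Let $U$ be a set of at most $r$ strings. Select positions one by one, each time separating two strings of $U$ which agree in the positions already selected. Each step increases the number of different restrictions, so fewer than $r$ positions separate all of $U$. If $I$ includes these positions and the $w_i$ include the restrictions of the members of $U$, the corresponding map is injective on $U$.

For $m\ge2$ take independent uniformly random maps. Each one is injective on a given $U$ with probability at least $r!/r^r\ge e^{-r}$. Since $Je^{-r}\ge 2m$, the probability that fewer than $m$ are injective is at most $\exp(-Je^{-r}/8)$. There are at most $n^r$ non-empty sets $U$, and
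$$\ln (n^r)\le r(2^r+\ln m)<Je^{-r}/8.$$
Hence the required maps exist.

\medskip

\textbf{The complex and its witnesses.}

\medskip

Define an oriented graph on $V$ by putting an arc $v\to w$ whenever $T$ has an arc from the type of $v$ to the type of $w$. Let
$$L_v=\begin{cases}
\{\sigma\subseteq N^+(v) \ | \ c(\sigma)\in A\} & \text{if $v$ has label $(t,A)$},\\
\{\sigma\subseteq N^+(v) \ | \ h_j(\sigma)\in B\} & \text{if $v$ has label $(t,B,j)$}.
\end{cases}$$
Let $K$ be the associated complex, and let $(U,L)$ be a request in $K$.

Suppose that $c$ is injective on $U$. By Lemma \ref{types} some $t\in T_1$ dominates the types of the vertices in $U$. Its colour does not appear in $U$, so $A=\{c(\sigma) \ | \ \sigma\in L\}$ is a complex on the other $r$ colours. Any vertex $v$ with label $(t,A)$ dominates $U$. By injectivity, a subset of $U$ belongs to $L_v$ if and only if it belongs to $L$. By Lemma \ref{link}, $v$ is a witness, and there are at least $m$ such vertices.

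Suppose now that two vertices $u,u'\in U$ have the same colour. They are not adjacent, so $\{u,u'\}\notin L$. By Lemma \ref{types} some $t\in T_2$ dominates the types of the vertices in $U$. If $h_j$ is injective on $U$, the complex $B=\{h_j(\sigma) \ | \ \sigma\in L\}$ omits $\{h_j(u),h_j(u')\}$, and then $B\in\mathcal B$. As in the previous case, the vertex with label $(t,B,j)$ is a witness. There are at least $m$ choices for $j$.

Thus $K$ is $r$-ample, and in particular $\dim K\ge r$. Since $c$ is a proper colouring of the $1$-skeleton, $K$ is $r$-dimensional and balanced.
\end{proof}

\begin{coro}
We have $\log_2 n(r)=\log_2M(r)+O(r)\sim b_r$. If $r$ is large and $M(r)\le n<M(r+1)$, the largest $s$ for which some complex with $n$ vertices is $s$-ample is $r-1$ or $r$. It is $r$ whenever $n\ge N_r$.
\end{coro}
\begin{proof}
This follows from Theorem \ref{main}, the bound $n(s)>M(s)$, and the inequality $N_{r-1}\le M(r)$, which holds for large $r$ by (\ref{kleitman}).
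\end{proof}

To \textit{remove} a family $\mathcal F$ of non-empty simplices is to delete its members and all the simplices containing them. The resilience theorem of \cite[Section 3]{EZFM} applies to every ample complex, but it bounds the size of $\mathcal F$ independently of $n$ and it loses part of the ampleness. For our complexes it suffices to bound the damage around each simplex, and no ampleness is lost.

\begin{coro}\label{resilient}
Let $K$ be a complex with $n\ge N_r$ vertices given by Theorem \ref{main}. Suppose that for every simplex $\sigma$, including the empty one, fewer than $2^{-r}\lfloor n/N_r\rfloor$ vertices $v\notin\sigma$ satisfy $\sigma\cup\{v\}\in\mathcal F$. Then the complex $K'$ obtained by removing $\mathcal F$ is $r$-ample, and hence $(\lfloor r/2\rfloor-1)$-connected. On the other hand, any $r$-ample complex with $n$ vertices ceases to be $r$-ample after removing some set of at most $n/M(r)$ vertices.
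\end{coro}
\begin{proof}
A request $(U,L)$ in $K'$ is also a request in $K$, where it has at least $\lfloor n/N_r\rfloor$ witnesses. Since $U$ has at most $2^r$ subsets, one of these witnesses $v$ satisfies $\sigma\cup\{v\}\notin\mathcal F$ for every $\sigma\subseteq U$. For $\sigma\in L$ the simplex $\sigma\cup\{v\}$ then contains no member of $\mathcal F$. So $v$ is a witness in $K'$. The connectivity follows from Barmak's theorem quoted in the introduction.

For the last assertion take a simplex $U$ with $r$ vertices. The $M(r)$ requests $(U,L)$ have disjoint sets of witnesses. Remove the smallest of these sets.
\end{proof}

\section{A lower bound beyond the Dedekind number}

In this section $r=2k+1$. We say that a complex $L$ on a set of $r$ points is \textit{centred at $j$} if it omits at most $2^{2r/3}$ of the $(j-1)$-element sets and contains at most $2^{2r/3}$ of the $(j+1)$-element sets. We need the following weak form of the description of typical monotone Boolean functions due to Korshunov \cite{Kor} and Sapozhenko \cite{Sap}. See \cite{JMP} for a modern treatment. The typical number of exceptional sets is in fact $2^{r/2+o(r)}$.

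\begin{teo}[Korshunov, Sapozhenko]\label{korshunov}
All but $o(M(r))$ of the complexes on a set of $r=2k+1$ points are centred at $k$ or at $k+1$.
\end{teo}

The Alexander duality $L\mapsto\{\sigma \ | \ [r]\smallsetminus\sigma\notin L\}$ interchanges the two classes. So each class has at least $(\frac12-o(1))M(r)$ members.

Let $K$ be a complex. A set $W$ of vertices will be called \textit{solid} if all its subsets with at most $k+1$ elements are simplices of $K$. For $W$ solid, let
$$F(W)=\{v\notin W \ | \ W\cup\{v\}\text{ is solid}\}.$$
If $W\subseteq W'$ are solid, then $F(W')\subseteq F(W)$.

\begin{lema}\label{twokinds}
Let $r=2k+1$ be sufficiently large, let $K$ be $r$-ample and let $W$ be a solid set with at most $k+\lfloor r/100\rfloor$ vertices.
\begin{enumerate}
\item[(i)] $|F(W)|\ge M(r)/3$.
\item[(ii)] Let $\mathcal P$ be a property satisfied by at least $9/10$ of the subfamilies of $\binom Wk$. Then there are at least $M(r)/3$ vertices $u\notin W$ such that $\lk_K(u)$ contains every subset of $W$ with fewer than $k$ elements and $\lk_K(u)\cap\binom Wk$ satisfies $\mathcal P$.
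\end{enumerate}
\end{lema}
\begin{proof}
Let $s=\lfloor r/100\rfloor$. Adding to $W$ a witness of $(W,K(W))$ gives another solid set, and the statement for the larger set implies the statement for $W$. So we may assume that $|W|=k+s$. Continue adding vertices in the same way to obtain a set $U\supseteq W$ with $r$ elements. A subset $\sigma\subseteq U$ is a simplex of $K$ if and only if $\sigma\cap W$ is a simplex.

Let $j\in\{k,k+1\}$ and let $L$ be a complex on $U$ centred at $j$. Call a $j$-element subset of $U$ \textit{free} in $L$ if $L$ contains all of its $(j-1)$-element subsets and none of its $(j+1)$-element supersets. At most $2r2^{2r/3}$ of the $b_r\ge 2^r/(r+1)$ sets of size $j$ are not free. By symmetry, a given $j$-element set fails to be free in a proportion at most $2r(r+1)2^{-r/3}$ of the complexes centred at $j$. The set $W$ has at most $\binom rs\le 2^{r/10}$ subsets of size $j$. Therefore the class $\mathcal L_j$ of complexes centred at $j$ in which all these subsets are free satisfies
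$$|\mathcal L_j|\ge\big(\tfrac12-o(1)\big)M(r).$$

A complex $L\in\mathcal L_j$ contains every subset of $W$ with fewer than $j$ elements, and no subset of $W$ with more than $j$ elements. Since $W$ is solid, $L$ is a subcomplex of $K(U)$. So $(U,L)$ has a witness, and different complexes $L$ have different witnesses.

For $j=k+1$ these witnesses lie in $F(W)$, which proves (i). For $j=k$, note that we can add or delete any $k$-element subsets of $W$ in a member of $\mathcal L_k$ and we obtain another member of $\mathcal L_k$. Indeed, the result is a complex because those sets are free, and the conditions which define $\mathcal L_k$ involve only sets of sizes $k-1$ and $k+1$. Hence every subfamily of $\binom Wk$ occurs as $L\cap\binom Wk$ for the same number of $L\in\mathcal L_k$. Since $\frac9{10}\cdot\frac12>\frac13$, (ii) follows.
\end{proof}

The idea of the next proof is as follows. We first find a large set $F(W)$ which changes little when $W$ grows. By (ii) some vertex $u$ has an irregular link on this set. Once $u$ has been included in a solid set, the vertices provided by (i) must come mostly from somewhere else. Repeating this produces too many large sets which are almost disjoint.

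\begin{teo}\label{lower}
If $r$ is odd and sufficiently large, then $n(r)\ge \frac{1}{31}\,r^{1/5}M(r)$.
\end{teo}
\begin{proof}
Let $a=\lfloor r^{1/5}/5\rfloor$. It suffices to obtain a contradiction from an $r$-ample complex $K$ with $n\le aM(r)/6$ vertices. For a set $S$ of vertices write $\mu(S)=|S|/n$. Both sets of vertices given by Lemma \ref{twokinds} have measure at least $2/a$. Let
$$t=8a^3,\qquad \gamma=\frac1{2a^2}.$$
Then $t/\gamma+t\le 24a^5\le\lfloor r/100\rfloor$.

\medskip

\textbf{Stable sets and their random extensions.}

\medskip

Call a solid set $W$ \textit{stable} if $\mu(F(W'))\ge\mu(F(W))-\gamma$ for every solid $W'\supseteq W$ with $|W'\smallsetminus W|\le t$. A solid set which is not stable can be enlarged by at most $t$ vertices so that $\mu(F(W))$ drops by more than $\gamma$. This can happen at most $1/\gamma$ times. Thus every simplex with at most $k$ vertices is contained in a stable set with at most $k+t/\gamma$ vertices.

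Given such a stable set $W$, choose $q_1,\ldots,q_t$ successively, with $q_l$ uniformly distributed in $F(W\cup\{q_1,\ldots,q_{l-1}\})$. This set is non-empty by Lemma \ref{twokinds}(i). We call $Q=\{q_1,\ldots,q_t\}$ the \textit{random extension} of $W$. The set $W\cup Q$ is always solid, and it is small enough for Lemma \ref{twokinds} to apply.

\medskip

\textbf{Vertices which spoil an extension.}

\medskip

Fix a simplex $C$ of $K$ with $k-a$ vertices. Let $Q$ be a set of $t$ vertices disjoint from $C$. We say that a vertex $u\notin C\cup Q$ \textit{spoils} $Q$ if every $R\subseteq Q$ with $2a$ elements has a subset $A$ with $a$ elements such that $C\cup A\notin\lk_K(u)$. This is a property of the family of $k$-element sets in $\lk_K(u)$. The proportion of families which do not satisfy it is at most
$$\binom{t}{2a}2^{-\binom{2a}{a}}\le\frac1{10}.$$

We define simplices $X_i$, stable sets $W_i$ and vertices $u_i$ for $1\le i\le a$. Start with $X_1=C$. Suppose that $X_i\supseteq C$ has been defined and has $k-a+i-1<k$ vertices. Let $W_i\supseteq X_i$ be a stable set with at most $k+t/\gamma$ vertices, and let $Q_i$ be its random extension. For each outcome of $Q_i$, Lemma \ref{twokinds}(ii) applied to $W_i\cup Q_i$ gives a set of measure at least $2/a$ of vertices $u$ which spoil $Q_i$ and satisfy $X_i\in\lk_K(u)$. By averaging, there is a vertex $u_i$ with $X_i\in\lk_K(u_i)$ and
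\begin{equation}\label{often}
\mathbb P(u_i\text{ spoils }Q_i)\ge 2/a.
\end{equation}
Put $X_{i+1}=X_i\cup\{u_i\}$.

\medskip

\textbf{Two of the sets $F(W_i)$ overlap.}

\medskip

The $a$ sets $F(W_i)$ have measure at least $2/a$ each, so
$$1\ge\mu\Big(\bigcup_i F(W_i)\Big)\ge 2-\sum_{i<j}\mu\big(F(W_i)\cap F(W_j)\big).$$
Hence there are $i<j$ with $\mu(F(W_i)\cap F(W_j))\ge 2/a^2$.

While $Q_i=\{q_1,\ldots,q_t\}$ is being chosen, we build a subset $R\subseteq Q_i$. It is empty at first, and at step $l$ we add $q_l$ to it if $q_l\in F(W_j\cup R)$. At all times $R$ is disjoint from $W_j$ and $W_j\cup R$ is solid. By the stability of $W_i$ and of $W_j$, just before step $l$ we have
$$\mu\big(F(W_i\cup\{q_1,\ldots,q_{l-1}\})\cap F(W_j\cup R)\big)\ge\frac2{a^2}-2\gamma=\frac1{a^2}.$$
So, whatever happened in the previous steps, $q_l$ is added with probability at least $1/a^2$. The final size of $R$ then stochastically dominates a binomial variable with mean $t/a^2=8a$, and $\mathbb P(|R|<2a)\le e^{-a}$.

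Now $C\cup\{u_i\}\subseteq X_j\subseteq W_j$. For every $A\subseteq R$ with $a$ elements, $C\cup A\cup\{u_i\}$ is a subset of the solid set $W_j\cup R$ with $k+1$ elements, and therefore $C\cup A\in\lk_K(u_i)$. Thus $u_i$ does not spoil $Q_i$ when $|R|\ge 2a$. By (\ref{often}) we get $2/a\le e^{-a}$, which is false.
\end{proof}

\section{Ampleness of random complexes}

Let $\mathbf p=(p_0,p_1,\ldots)$ be a sequence in $[0,1]$. The random complex $X=X(n;\mathbf p)$ on $[n]$ is built in order of increasing dimension. Each $i$-simplex whose boundary is already present is included, independently, with probability $p_i$.

Fix $U\subseteq[n]$, condition on the induced subcomplex $X(U)$, and let $L$ be a subcomplex of it. Let $E$ be the set of minimal simplices of $X(U)\smallsetminus L$. The points $v\notin U$ are witnesses of $(U,L)$ independently of each other, each with probability
\begin{equation}\label{pi}
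\pi(L)=\prod_{\sigma\in L}p_{|\sigma|}\prod_{\sigma\in E}(1-p_{|\sigma|}).
\end{equation}
The factor of $\sigma=\emptyset$ is the probability that $v$ is a vertex of $X$.

\begin{teo}\label{random}
Fix $0<\delta<1/2$. Let $r\to\infty$, and let $n$ and $\mathbf p$ depend on $r$.
\begin{enumerate}
\item[(i)] If $\ln n\ge(\frac12+\delta)\,b_r\ln r$, then for a suitable $\mathbf p$ the probability that $X(n;\mathbf p)$ is $r$-ample tends to $1$.
\item[(ii)] If $\ln n\le(\frac12-\delta)\,b_r\ln r$, then for every $\mathbf p$ this probability tends to $0$.
\end{enumerate}
\end{teo}
\begin{proof}
(i) Take $p_0=1$ and $p_i=1-r^{-1/2}$ for $i\ge1$. The set $E$ in (\ref{pi}) is an antichain of non-empty sets, so $|E|\le b_r$ by Sperner's theorem. Since $2^rr^{-1/2}=O(b_r)$, every request satisfies
$$\pi(L)\ge(1-r^{-1/2})^{2^r}r^{-b_r/2}=\exp\big(-(\tfrac12+o(1))\,b_r\ln r\big)\ge n^{-1+\delta/2}$$
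for large $r$. The probability that some request has no witness is at most
$$(n+1)^r\,2^{2^r}\exp\big(-(n-r)\,n^{-1+\delta/2}\big).$$
This tends to $0$ because $2^r\le(\ln n)^2$.

(ii) Let $\Lambda=(\frac12-\frac\delta2)\,b_r\ln r$. We claim that for large $r$, if $X(U)$ is a simplex with $r$ vertices, then at least $r^2$ of its subcomplexes satisfy $\pi(L)\le e^{-\Lambda}$. Let $\theta=r^{-1/2+\delta/4}$ and let $I$ be the set of integers $i$ with $|i-r/2|\le\sqrt r/\ln r$. Then $|I|\ge\sqrt r/\ln r$, and $\binom ri=(1-o(1))b_r$ uniformly for $i\in I$.

If $1-p_i\le\theta$ for some $i\in I$, consider the $\binom ri$ complexes formed by all the sets with fewer than $i$ elements and one set with $i$ elements. For each of them
$$\pi(L)\le\theta^{\binom ri-1}\le e^{-\Lambda}.$$
Otherwise $p_i\le e^{-\theta}$ for every $i\in I$. In this case consider the complexes which contain all the sets with at most $r-2$ elements. There are at least $2^r$ of them, and for each one
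$$\pi(L)\le\exp\Big(-\theta\sum_{i\in I}\binom ri\Big)\le\exp\Big(-\frac{r^{\delta/4}\,b_r}{2\ln r}\Big)\le e^{-\Lambda}.$$
This proves the claim.

For each $r$-element set $U$ fix $r^2$ subcomplexes as in the claim. If $X$ is $r$-ample, then some such $U$ is a simplex of $X$, and its $r^2$ chosen subcomplexes have $r^2$ different witnesses. Given $X(U)$, the links on $U$ of different points are independent. So the probability that $X$ is $r$-ample is at most
$$n^r\big(ne^{-\Lambda}\big)^{r^2}=\exp\Big(r^2\big((1+1/r)\ln n-\Lambda\big)\Big),$$
which tends to $0$.
\end{proof}

\begin{obs}
In the medial regime of Farber and Mead \cite{FM} the probabilities may depend on the simplex, but they are bounded above by a constant $P<1$. A subcomplex containing all the sets with at most $r-2$ elements is then witnessed by a given point with probability at most $P^{2^r-r-1}$. The last paragraph of the proof shows that $r$-ampleness is unlikely unless $\ln n$ has order at least $2^r$. Together with \cite[Section 5]{EZFM}, this shows that $2^r$ is the correct order of the exponent for the medial regime, whereas for arbitrary complexes it is $2^r/\sqrt r$ by Theorem \ref{main}.
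\end{obs}

\end{document}
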